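\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cX}{\mathcal X}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fo}{\mathfrak o}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title[The $p$-primary torsion in symmetric powers]{The $p$-primary torsion in symmetric powers and interpolation in the slope}
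\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We fix a congruence subgroup of a Bianchi group, or of the norm one group of a quaternion algebra, and study its cohomology with coefficients in the $m$-th symmetric power twisted by a nebentypus. We prove that the primes at which the nebentypus is sufficiently ramified contribute only $e^{o(m^2)}$ to the torsion for a set of $m$ of logarithmic density one, and only $e^{O(m)}$ on sets of upper density arbitrarily close to one. For arithmetic hyperbolic 3-manifolds we deduce that the remaining primes carry the whole exponential growth. The proof rests on a new interpolation theorem: up to bounded isogeny, the cohomology of all weights and all slopes is computed by finite complexes which are $p$-adic analytic in the weight and in the slope.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

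\section{Introduction}

Arithmetic hyperbolic 3-manifolds have a great deal of torsion in their cohomology. Bergeron and Venkatesh \cite{BV} proved exponential growth in towers of coverings, for strongly acyclic coefficients. For a fixed manifold and coefficients in the $m$-th symmetric power, the growth is exponential in $m^2$. This is due to Marshall and M\"uller \cite{MaM} in the closed case and to Pfaff and Raimbault \cite{PR} for principal congruence subgroups of Bianchi groups; see also \cite{MR}.

These results come from analytic torsion, which measures the order of a finite group as a real number. They leave open the possibility that this order is essentially a power of a single prime dividing the level. The distinction matters for arithmetic. Torsion classes give rise to Galois representations \cite{Sch}, and for a fixed level and a fixed $p$ only finitely many mod $p$ eigensystems occur as the weight varies. Computations \cite{Sen} exhibit very large primes. Bergeron and Venkatesh list the growth of the $p$-part among their open questions, and single out the case where $p$ divides the level. We treat this question in the weight aspect, for primes at which the nebentypus is sufficiently ramified.

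We first fix the setting. Let $F$ be a number field, $B$ a quaternion algebra over $F$ which is not totally definite, $\cO_B$ a maximal order and $G=\SL_1(B)$. Let $K=\prod K_v$ be an open subgroup of the norm one group of $\cO_B\otimes\hat\Z$ such that $\Gamma=G(F)\cap K$ is torsion-free. Let $\chi=\prod\chi_v$ be a continuous complex character of $K$, of order $N$. We say that $(K,\chi)$ is \emph{wild at a prime} $\fp$ if there are an identification $\cO_B\otimes\cO_{F,\fp}=M_2(\cO_{F,\fp})$ and an integer $n\ge5$ such that
\[
K_\fp=\left\{\mat abcd\in\SL_2(\cO_{F,\fp}):\ c\in\fp^n\right\},\qquad \chi_\fp\mat abcd=\psi(d),
\]
where $\psi$ has conductor exactly $\fp^n$. Choose a finite extension $L/F$, with ring of integers $R$, and an $F$-algebra embedding $B\to M_2(L)$ taking $\cO_B$ into $M_2(R)$. For a Bianchi group one takes $L=F$. Put
\[
\Lambda(m)=\Sym^mR^2,\qquad \Lambda_\chi(m)=\Lambda(m)\otimes_\Z\Z[\chi].
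\]
Let $S$ be a finite set of primes of $F$ and $H$ a finitely generated $R$-module. We write $H_{tors}=H_S\oplus H^S$, where $H_S$ is supported above $S$ and $H^S$ away from $S$.

\begin{theo}\label{A}
Assume that $(K,\chi)$ is wild at every prime of $S$, and put
\[
h_S(m)=\sum_j\log|H^j(\Gamma;\Lambda_\chi(m))_S|.
\]
\begin{itemize}
\item[(i)] For every $\varepsilon>0$ there is a constant $C$ such that $\{m:h_S(m)\le Cm\}$ has upper density at least $1-\varepsilon$.
\item[(ii)] There is a set $\mathcal M\subset\N$ of logarithmic density one along which $h_S(m)=o(m^2)$.
\end{itemize}
\end{theo}

The linear bound in (i) is of the right order (Remark \ref{sharp}). As far as we know, the only earlier bound is the bound $O(m^2)$ for the whole torsion. In dimension three we obtain the exact growth of the rest of the torsion.

\begin{theo}\label{B}
Assume in addition that $F$ is imaginary quadratic. If $B=M_2(F)$, assume that $\chi$ is non-trivial on the stabilizer of each cusp, and restrict to even $m$. Then, with $\varphi$ denoting Euler's function,
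\[
\lim_{m\in\mathcal M,\ m\to\infty}\frac{\log|H^2(\Gamma;\Lambda_\chi(m))^S|}{m^2}=[L:F]\,\varphi(N)\,\frac{\vol(\Gamma\backslash\mathbb H^3)}{2\pi}.
\]
This is also the growth rate of the whole of $H^2(\Gamma;\Lambda_\chi(m))$.
\end{theo}

In particular, the exponential growth found in \cite{PR} survives the removal of any finite set of primes, once the level is divisible enough.

\begin{coro}\label{C}
Let $F$ be imaginary quadratic and let $a\ge1$ be an integer. There is a non-zero ideal $\mathfrak a_0$ such that, for every principal congruence subgroup $\Gamma(\mathfrak a)\subset\SL_2(\cO_F)$ with $\mathfrak a_0\mid\mathfrak a$,
\[
\liminf\frac{\log|H^2(\Gamma(\mathfrak a);\Lambda(m))_{tors}\otimes\Z[1/a]|}{m^2}>0,
\]
where $m$ runs over the even integers outside a set of logarithmic density zero.
\end{coro}

Let us describe the method. The $p$-primary torsion has $O(m)$ generators, so the danger is that a few cyclic factors have length of order $m^2$. Bounds on dimensions, such as those of Fu \cite{Fu}, do not exclude this. The theories of Hida \cite{Hi} and Coleman \cite{Co} (see \cite{Ha} for the version with complexes) control the part of bounded slope. That part is computed by a complex of bounded rank, whereas we have to control about $m$ different slopes at once.

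We show that the slope is itself a $p$-adic analytic variable. Let $\fp\mid p$, let $E/F_\fp$ be a finite extension with ring of integers $\cO$, and put $\cX=\Z_p\times\Z/(\mathrm N\fp-1)$. This group contains $\Z$ densely. An \emph{analytic complex} on $\cX^k$ consists of a partition of $\cX^k$ into finitely many polydiscs and, on each of them, a bounded complex of finite free modules over the ring $\cO\langle u_1,\dots,u_k\rangle$ of that polydisc. Two sequences of complexes are \emph{boundedly isogenous} if there are chain maps in both directions whose composites are multiplication by one fixed power of $p$.

\begin{theo}\label{D}
Let $(K,\chi)$ be wild at $\fp$, and regard $\chi$ as taking values in $\cO^\times$. There are an integer $k_0$, an analytic complex $P$ on $\cX^2$ and an analytic complex $Q$ on $\cX$ with the following property. For $m\ge 2k_0$ the groups $H^*(\Gamma;\Sym^m\cO^2\otimes\chi)$ are computed by a complex $C(m)$ of free $\cO$-modules of rank $O(m)$, which is boundedly isogenous to
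\[
Q(m)\oplus\bigoplus_{i=k_0}^{m-k_0}P(i,m).
\]
\end{theo}

The summand $P(i,m)$ is a piece of the slope decomposition for the Hecke operator at $\fp$, and its slopes grow linearly with $i$. The other Hecke operators act on $P$ (Remark \ref{hecke}). The closest earlier work is that of Wan, Xiao and Zhang \cite{WXZ}, continued in \cite{LWX}. For a definite quaternion algebra over $\Q$ and a highly ramified nebentypus, they use the Atkin--Lehner relation to show that $U_p$ is approximately a sum of blocks $p^iU_p$ of weight two, and they determine the shape of its Newton polygon. That picture is our starting point. The analytic dependence on $i$ appears to be new even for classical modular forms.

To prove Theorem \ref{D} we let the group act on the monomials $X^{x+k}Y^{y-k}$, $k\in\Z$, with $p$-adic exponents $x,y$. The Hecke operator is unbounded on this space. It has a resolvent, however, much as a periodic Schr\"odinger operator in a constant electric field does, and the associated Riesz projector is analytic in $(x,y)$. Theorem \ref{D} then shows that a very large cyclic factor forces the integer point $(i,m)$ to lie extremely close to a fixed $p$-adic analytic curve. Such points are counted by Jarn\'{\i}k's argument \cite{Ja} if the curve is not a line. If it is a line, we use a gap principle together with the archimedean bound $O(m^2)$.

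Our results have the following limits. We prove nothing at primes where $(K,\chi)$ is not wild, in particular at primes not dividing the level; this is why $\mathfrak a_0$ depends on $a$ in Corollary \ref{C}. We cannot remove the exceptional weights. We also make no progress on the ray $\Sym^m\otimes\overline{\Sym}{}^m$ left open in \cite{PR}.

In section \ref{sHecke} we lift the Hecke operator to an automorphism of the cochain complex. The spaces of monomials are introduced in section \ref{sMon} and the resolvent is constructed in section \ref{sRes}. Theorem \ref{D} is proved in section \ref{sInt}, Theorem \ref{A} in section \ref{sUp}, and Theorem \ref{B} and Corollary \ref{C} in section \ref{sLow}.

\section{The Hecke operator on the cochain complex}\label{sHecke}

Until the end of section \ref{sInt} we are in the situation of Theorem \ref{D}. Let $\fo=\cO_{F,\fp}$, let $\varpi$ be a uniformizer of $\fo$, and put $\eta=\diag(\varpi,\varpi^{-1})$. We normalize the absolute value and the valuation by $|p|=1/p$ and $v(p)=1$. Let $J(s,t)\subset\SL_2(\fo)$ be the subgroup defined by $b\in\fp^s$, $c\in\fp^t$, and put
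\[
J=K_\fp=J(0,n),\qquad J_1=\eta J\eta^{-1}=J(2,n-2),\qquad J'=J(0,n-2).
\]
Both $J$ and $J_1$ have index $\mathrm N\fp^2$ in $J'$. On each of them $g\mapsto\psi(d)$ is a character, again denoted by $\psi$. The next lemma is a standard computation in the theory of principal series types \cite{Ho}.

\begin{lem}\label{ind}
The representations $\Ind_J^{J'}\psi$ and $\Ind_{J_1}^{J'}\psi$ are isomorphic over $E$.
\end{lem}

\begin{proof}
Every non-trivial double coset of $J$ in $J'$ contains an element $\mat10c1$ with $c\in\fp^{n-2}\setminus\fp^n$. Since $\psi$ has conductor $\fp^n$, there is $b\in\fo$ with $\psi(1+bc)\ne1$. The matrix
\[
\mat10c1\mat1b01\mat10{-c}1=\mat{1-bc}{b}{-bc^2}{1+bc}
\]
lies in $J$, and $\psi$ takes different values on it and on $\mat1b01$. By Mackey's criterion $\Ind_J^{J'}\psi$ is irreducible. The two characters agree on $J\cap J_1$, so the trivial double coset gives a non-zero map between the two induced representations. They have the same dimension.
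\end{proof}

\begin{prop}\label{beta}
There are integers $r_j\ge0$, almost all zero, matrices $\partial^j$ of size $r_{j+1}\times r_j$ over $\cO[J]$, and matrices $\beta^j\in\GL_{r_j}(E[J'])$ with the following properties. For every $\cO[J]$-module $V$ the complex $(V^{r_j},\partial^j)$ computes $H^*(\Gamma;V\otimes\chi)$, and
\begin{equation}\label{comm}
\partial^j\beta^j=\beta^{j+1}\,\eta\,\partial^j\eta^{-1}.
\end{equation}
\end{prop}

\begin{proof}
The group $\Gamma$ has a finite classifying space \cite{BS}. Hence the $\cO[\Gamma]$-module $\chi^{-1}$ has a finite free resolution. Let $\partial$ denote its matrices; they have the first property.

Let $K_1$ and $K'$ be obtained from $K$ by replacing $J$ with $J_1$ and $J'$. Let $\Gamma_1$ and $\Gamma'$ be their intersections with $G(F)$. Let $\chi_1$ be the character of $K_1$ equal to $\psi$ at $\fp$ and to $\chi$ elsewhere. By strong approximation there is $\gamma\in G(F)\cap\eta K$, where $\eta$ is placed at $\fp$. Then $\gamma\Gamma\gamma^{-1}=\Gamma_1$ and $\chi_1(\gamma g\gamma^{-1})=\chi(g)$. So the matrices $\gamma\partial\gamma^{-1}$ define a free resolution of $\chi_1^{-1}$ over $\cO[\Gamma_1]$.

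Since $\Gamma'$ is dense in $K'$, Lemma \ref{ind} gives $\Ind_\Gamma^{\Gamma'}\chi^{-1}\cong\Ind_{\Gamma_1}^{\Gamma'}\chi_1^{-1}$ over $E$. Thus $\partial$ and $\gamma\partial\gamma^{-1}$ define free resolutions of the same $E[\Gamma']$-module, and these are homotopy equivalent. Extend scalars to $E[J']$. As $\gamma\eta^{-1}\in J'$, the complexes defined by $\partial$ and $\eta\partial\eta^{-1}$ over $E[J']$ are homotopy equivalent.

It remains to replace the equivalence by an isomorphism. Call a complex elementary if it is a finite sum of shifts of $E[J']\xrightarrow{1}E[J']$. Each of our two complexes is a degreewise split subcomplex of the mapping cylinder, with a free contractible quotient. Such a quotient is a sum of shifts of identity maps of stably free modules. It therefore splits off, and it becomes elementary after adding an elementary complex. So the two complexes become isomorphic after adding an elementary complex to each. They have the same ranks, so the two added complexes are isomorphic. We add this complex to $\partial$. This does not change the cohomology, and conjugation by $\eta$ fixes the new entries. The isomorphism is now a family $\beta^j$ satisfying \eqref{comm}.
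\end{proof}

Let $V_m=\Sym^mE^2$ and $C(m)=((\Sym^m\cO^2)^{r_j},\partial^j)$. By \eqref{comm},
\[
U=\varpi^m\beta\eta
\]
is an automorphism of the complex $C(m)\otimes E=(V_m^{r_j},\partial^j)$. On cohomology, the map attached to the trivial double coset in Lemma \ref{ind} is restriction to $\Gamma\cap\Gamma_1$ followed by corestriction. So $\beta\eta$ lifts the Hecke operator of $\Gamma\gamma\Gamma$.

\section{Monomials with $p$-adic exponents}\label{sMon}

Let $X,Y$ be the images under $\eta^{-1}$ of the standard basis of $\cO^2$. We give $V_m$ the norm for which the monomials $X^iY^{m-i}$ are orthonormal. Its unit ball is $\mathcal L_m=\eta^{-1}\Sym^m\cO^2$. With $\kappa=\varpi^2$ we have
\begin{equation}\label{eta}
\varpi^m\eta\,X^iY^{m-i}=\kappa^iX^iY^{m-i}.
\end{equation}
For $g\in J'$ write $gX=aX+cY$ and $gY=bX+dY$. Then $\mat abcd=\eta g\eta^{-1}\in J(2,n-4)$. Because $n\ge5$, we have $b,c\in\fp$ and $a,d\in\fo^\times$.

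Put $N_h=(\mathrm N\fp-1)p^h$. Let $\cA=\cA_h$ be the Banach algebra of functions $\cX^2\to E$ whose restriction to each coset $\{z_0+N_h(u_1,u_2)\}$ belongs to $E\langle u_1,u_2\rangle$. Its norm is the maximum of the Gauss norms. We shall enlarge $h$ several times, which does not increase norms.

Let $W=c_0(\Z,E)$ and $W_\cA=c_0(\Z,\cA)$, with orthonormal basis $(w_k)_{k\in\Z}$. An operator on $W_\cA$ can be specialized at a point $z=(x,y)\in\cX^2$, which we indicate by a subscript. One should think of $w_k$ as $X^{x+k}Y^{y-k}$. For $g\in J'$ define
\begin{equation}\label{act}
gw_k=a^{x+k}d^{y-k}\sum_{s,s'\ge0}\binom{x+k}{s}\binom{y-k}{s'}\Bigl(\frac ca\Bigr)^s\Bigl(\frac bd\Bigr)^{s'}w_{k-s+s'}.
\end{equation}
The binomial coefficients are evaluated on the $\Z_p$-components.

\begin{lem}\label{mon}
For large $h$, formula \eqref{act} defines a representation of $J'$ on $W_\cA$ with the following properties.
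\begin{itemize}
\item[(a)] There is $\delta<1$ such that the $(l,k)$ entry of each $g\in J'$ has norm at most $\delta^{|l-k|}$.
\item[(b)] If $\mathsf s w_k=w_{k+1}$, then $\mathsf s\,g_{(x+1,y-1)}\,\mathsf s^{-1}=g_{(x,y)}$.
\item[(c)] If $x\in\Z$, the closed span of the $w_k$ with $k\ge-x$ is stable under $g_{(x,y)}$.
\item[(d)] If $z=(i,m-i)$ with $i\in\Z$ and $m\ge0$, then $X^{i+k}Y^{m-i-k}\mapsto w_k$ is an isometric $J'$-equivariant embedding of $V_m$ in $W$.
\end{itemize}
\end{lem}

\begin{proof}
For large $h$ we have $a^{N_h}\equiv1\bmod p^2$ for all $a\in\fo^\times$. Then $a^{x+k}$ and $d^{y-k}$ are elements of $\cA$ of norm one. On each coset the polynomial $x(x-1)\cdots(x-s+1)$ has Gauss valuation at least $\sum_{1\le l\le h}\lfloor s/p^l\rfloor$. Hence $\binom{x+k}{s}$ has norm at most $p^{s/p^h}$, and likewise for $y$. This gives convergence and (a), with $\delta=|\varpi|p^{1/p^h}$.

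Property (b) is visible in \eqref{act}. Property (c) holds because $\binom{x+k}{s}=0$ for $s>x+k\ge0$, and (d) is the binomial theorem. By (d), the identity $(gg')_zw_k=g_zg'_zw_k$ holds at all $z\in\Z^2$ with $x+k\ge0$ and $y-k\ge0$. These points are dense in $\cX^2$, so it holds everywhere.
\end{proof}

The last argument gives a principle which we use again: \emph{a bounded operator between powers of $W_\cA$ is zero if, at each integer point $(i,m-i)$ with $m\ge0$, it vanishes on the corresponding power of $V_m$.}

\section{The resolvent}\label{sRes}

Fix a degree $j$ and write $\beta=\beta^j$, $r=r_j$. Let $\Pi_+$ be the projection of $W^r$ onto the coordinates $k\ge0$, and let $\Pi_-=1-\Pi_+$. In view of \eqref{eta} we would like to invert $\beta D-\alpha$, where $Dw_k=\kappa^kw_k$. Since $D$ is unbounded, we put
\[
D_+w_k=\kappa^{\max(k,0)}w_k,\qquad D_-w_k=\kappa^{\max(-k,0)}w_k,\qquad T(\alpha)=\beta D_+-\alpha D_-.
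\]
Thus $T(\alpha)=(\beta D-\alpha)D_-$ on finitely supported vectors.

We recall Serre's Fredholm theory \cite{Se} over a complete non-archimedean field. An operator $A$ on $c_0$ is compact if and only if the norms of its rows tend to zero. In that case $\det(1-sA)$, defined by the usual sum of principal minors, is an entire series in $s$. The operator $1-sA$ is invertible if and only if $\det(1-sA)\neq0$.

\begin{lem}\label{point}
For every $z\in\cX^2$ there is $\alpha_0\in E^\times$ such that $T_z(\alpha_0)$ is invertible on $W^r$.
\end{lem}

\begin{proof}
Let $\mathcal B$ be the set of $z$ for which there is no such $\alpha_0$. It is closed, because $z\mapsto\beta_z$ is continuous for the operator norm.

Let $I$ be the diagonal operator with entry $1$ for $k\le0$ and $\kappa^{-1}$ for $k\ge1$. Then $\mathsf sD_+\mathsf s^{-1}=D_+I$ and $\mathsf sD_-\mathsf s^{-1}=\kappa D_-I$. Lemma \ref{mon}(b) gives
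\[
\mathsf s\,T_{(x+1,y-1)}(\alpha)\,\mathsf s^{-1}=T_{(x,y)}(\kappa\alpha)\,I.
\]
So $\mathcal B$ is invariant under translation by $\Z\cdot(1,-1)$. Since $\Z$ is dense in $\cX$, if $(x,y)\in\mathcal B$ then $(0,x+y)\in\mathcal B$. It is therefore enough to treat $x=0$.

In that case $\Pi_+W^r$ is stable under $\beta_z^{\pm1}$, by Lemma \ref{mon}(c). On this subspace $T_z(\alpha)=-\alpha(1-\alpha^{-1}\beta_zD_+)$ and $D_+$ is compact. On the quotient $T_z(\alpha)=\beta_z(1-\alpha\beta_z^{-1}D_-)$ and $D_-$ is compact. The two Fredholm determinants have finitely many zeros with $|\alpha|=1$. Any other $\alpha_0\in\cO^\times$ will do.
\end{proof}

Let $\rho>0$ with $\rho\notin p^\Q$. Let $E_\rho$ be the ring of Laurent series $\sum_{l\in\Z} a_lt^l$ over $E$ with $|a_l|\rho^l\to0$, normed by $\max|a_l|\rho^l$. A non-zero series has a single dominant term, so $E_\rho$ is a complete valued field. Define $\cA_\rho$ in the same way, with coefficients in $\cA$.

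\begin{prop}\label{res}
For large $h$, the operator $T(t)$ has a bounded inverse on $c_0(\Z,\cA_\rho)^r$.
\end{prop}

\begin{proof}
Fix $z$, and take $\alpha_0$ from Lemma \ref{point}. Put
\[
\tilde T(\alpha)=T_z(\alpha)(\Pi_--\alpha^{-1}\Pi_+)=\beta_z\Pi_-+\Pi_+-\alpha D_-\Pi_--\alpha^{-1}\beta_zD_+\Pi_+.
\]
The operators $D_-\Pi_-$ and $\beta_zD_+\Pi_+$ are compact. Hence
\[
\tilde T(\alpha)\tilde T(\alpha_0)^{-1}=1+(\alpha_0-\alpha)A_-+(\alpha_0^{-1}-\alpha^{-1})A_+
\]
with $A_\pm$ compact and defined over $E$. The Fredholm determinant of the right-hand side is a Laurent series $\Delta(\alpha)$ over $E$ which converges on every annulus, and $\Delta(\alpha_0)=1$. So $\Delta(t)\ne0$ in the field $E_\rho$, and $T_z(t)$ is invertible on $c_0(\Z,E_\rho)^r$.

On a sufficiently small coset containing $z$ we have $\|\beta-\beta_z\|<\|T_z(t)^{-1}\|^{-1}$ for the Gauss norm of that coset. There $T(t)$ is inverted by a geometric series. Finitely many such cosets cover $\cX^2$.
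\end{proof}

\section{Interpolation in the slope}\label{sInt}

Fix $\rho\notin p^\Q$. For $i\in\Z$ let $V_{m,i}\subset V_m^r$ be the largest $U$-stable subspace on which all eigenvalues $\mu$ of $U$ satisfy
\[
\rho|\kappa|^{i+1}<|\mu|<\rho|\kappa|^i.
\]
Since $U$ is invertible, $V_m^r=\bigoplus_iV_{m,i}$. As the degree $j$ varies, this is a decomposition of complexes.

\begin{prop}\label{proj}
For large $h$ there is a bounded idempotent $e=e^j$ on $W_\cA^r$ such that:
\begin{itemize}
\item[(a)] the norms of the rows of $e$ tend to zero;
\item[(b)] at $z=(i,m-i)$, with $i\in\Z$ and $m\geq 0$, the operator $e_z$ preserves $V_m^r$ and acts there as the projection onto $V_{m,i}$;
\item[(c)] $\partial^je^j=e^{j+1}\partial^j$.
\end{itemize}
\end{prop}

\begin{proof}
Put $\mathcal R=-tD_-T(t)^{-1}$. Let $f_\rho$ be the bounded operator on $W_\cA^r$ obtained by taking the coefficient of $t^0$ in each entry of $\mathcal R$. We have
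\[
(\mathcal R-\Pi_+)T(t)=-t\,\Pi_-D_--\Pi_+\beta D_+.
\]
The rows of the right-hand side tend to zero, by Lemma \ref{mon}(a). Since $T(t)^{-1}$ is bounded, the same is true of $\mathcal R-\Pi_+$ and of $f_\rho-\Pi_+$. We apply this to the radii $\rho$ and $\rho|\kappa|$ and put
\[
e=f_\rho-f_{\rho|\kappa|}.
\]
Then (a) holds.

At $z=(i,m-i)$ the operator $T_z(t)$ preserves the finite-dimensional space $V_m^r\otimes E_\rho$, and hence so does its inverse. On this space $\beta_zD=\kappa^{-i}U$ by \eqref{eta}, and therefore
\[
\mathcal R_z=(1-\kappa^{-i}U/t)^{-1}.
\]
Where the eigenvalues of $\kappa^{-i}U$ are smaller than $\rho$, this equals $\sum_{l\ge0}(\kappa^{-i}U/t)^l$, with constant term $1$. Where they are larger, it equals $-\sum_{l\ge1}(\kappa^{-i}U/t)^{-l}$, with constant term $0$. This proves (b). By (b), the operators $e^2-e$ and $\partial e-e\partial$ vanish on $V_m^r$ at all these points. They are zero by the principle at the end of section \ref{sMon}.
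\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Let $\Pi$ be the projection onto the coordinates $|k|\le k_0$. By Proposition \ref{proj}(a) we can choose $k_0$ so that, in every degree,
\begin{equation}\label{small}
\max(1,\|e\|)\cdot\|(1-\Pi)e\|<1.
\end{equation}
Put $P=eW_\cA^r$. By \eqref{small} the restriction of $e\Pi$ to $P$ is at distance less than $1$ from the identity, so it is invertible. Hence $\Pi$ identifies $P$ with a direct summand of the finite free module $\Pi W_\cA^r$. In particular $P$ is finitely generated and projective, and $P=e\Pi W_\cA^r$. By Proposition \ref{proj}(c) these modules form a complex. We write $P_z=e_zW^r$ for the fibre at $z$.

Let $m\ge2k_0$ and $z=(i,m-i)$. The subspace $V_m^r\subset W^r$ occupies the coordinates $-i\le k\le m-i$. There are three cases.

\emph{The range $k_0\le i\le m-k_0$.} Here $\Pi W^r\subset V_m^r$, so $P_z=e_zV_m^r=V_{m,i}$.

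\emph{The ranges $i<-k_0$ and $i>m+k_0$.} Here $\Pi V_m^r=0$. A vector $w\in V_{m,i}$ then satisfies $w=(1-\Pi)e_zw$, and \eqref{small} gives $w=0$.

\emph{The two boundary ranges.} Fix $i$ with $-k_0\le i<k_0$, and specialize to $x=i$, leaving $y$ free. Let $W^{\ge-i}$ be the closed span of the $w_k$ with $k\ge-i$, over the functions of $y$. The idempotent $e$ preserves $(W^{\ge-i})^r$, because each relevant matrix entry vanishes at all large integers $y$. As before, its image $Q_i$ is finitely generated and projective, and equals $e\Pi(W^{\ge-i})^r$. These modules form a complex by Lemma \ref{mon}(c). At $y=m-i$ we have $\Pi(W^{\ge-i})^r\subset V_m^r\subset(W^{\ge-i})^r$, so the fibre of $Q_i$ is $V_{m,i}$. The range $-k_0\le m-i<k_0$ is treated in the same way, with $y$ fixed, $x$ free and the coordinates $k\le y$. Let $Q$ be the sum of these $4k_0$ complexes, regarded as functions of $m$.

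A finitely generated projective module is free near each point. After enlarging $h$ we may therefore choose bases of $P$ and $Q$ on each coset. We scale them so that the differentials have entries of norm at most one. In the coordinates $(x,x+y)$ we obtain analytic complexes $P$ and $Q$. The three cases above identify
\[
C'(m)=Q(m)\oplus\bigoplus_{i=k_0}^{m-k_0}P(i,m)
\]
with a complex of lattices in $(V_m^{r_j},\partial^j)$.

We compare these lattices with $\mathcal L_m^r$. There are finitely many basis vectors over the rings of functions, so their specializations have bounded norm. Conversely, the coordinates of $w\in P$ are $\cA$-linear functions of $\Pi w$, so they are bounded by a multiple of $\|w\|$, uniformly under specialization. The same holds for $Q$. A vector $w\in\mathcal L_m^r$ is the sum of the vectors $e_{(i,m-i)}w$, each of norm at most $\|e\|$. Hence its coordinates are bounded. By the ultrametric inequality there is $l$, independent of $m$, with
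\[
p^l\mathcal L_m^{r_j}\subset C'(m)^j\subset p^{-l}\mathcal L_m^{r_j}.
\]
Finally, the chain automorphism $\beta\eta$ carries $\mathcal L_m^r$ to $\beta(\Sym^m\cO^2)^r$. The group $J'$ preserves $\Sym^m\cO^2$, and the denominators of $\beta^{\pm1}$ do not depend on $m$. So $C'(m)$ and $C(m)$ are boundedly isogenous.
\end{proof}

\begin{rem}\label{hecke}
A Hecke operator at a prime away from $\fp$ and the level is a composite of restriction, conjugation by an element of $G(F)\cap J$, and corestriction. It is therefore given by a chain map $\mathsf t$ with entries in $E[J]$. On cohomology it commutes with $U$. So $e\,\mathsf t\,e$ is an endomorphism of $P\otimes E$ which induces that operator on the cohomology of every $V_{m,i}$ with $k_0\le i\le m-k_0$. We do not use this below.
\end{rem}

\section{Bounding the $p$-primary torsion from above}\label{sUp}

In this section we prove Theorem \ref{A}. For a matrix $A$ over $\cO$ let $\nu(A)$ be the least valuation of a minor of size $\operatorname{rank}A$, with $\nu(0)=0$. The torsion of the cokernel of $A$ has order $p^{[E:\Q_p]\nu(A)}$. In a complex of finite free $\cO$-modules, the torsion of $H^{j+1}$ is the torsion of the cokernel of the $j$-th differential.

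\subsection{Reduction to analytic matrices}

Let $\mathfrak P$ be a prime of $L$ above $\fp\in S$, and take $E\supset L_{\mathfrak P}$ containing the $N$-th roots of unity. The module $R^2\otimes_R\cO$ is a module of rank two over $M_2(\cO)$, so it is the standard one. The module $\cO\otimes_\Z\Z[\chi]$ has finite index in a sum of conjugates of $\chi$, all of which are wild at $\fp$.

For boundedly isogenous complexes of rank $O(m)$, the logarithms of the orders of the torsion differ by $O(m)$. Indeed, the induced maps on torsion have kernels with $O(m)$ generators and bounded exponent. By Theorem \ref{D}, $h_S(m)$ is therefore equal, up to $O(m)$, to a fixed finite linear combination, with positive coefficients, of terms
\begin{equation}\label{terms}
\nu(A_0(m))\qquad\text{and}\qquad\sum_{i=k_0}^{m-k_0}\nu(A(i,m)).
\end{equation}
Here $A_0$ is a differential of one of the complexes $Q$, and $A$ is a differential of one of the complexes $P$.

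We also need the elementary archimedean bound of \cite[section 8]{PR}. The coboundary maps for $\Lambda_\chi(m)$ are integer matrices of size $O(m)$ with entries of size $e^{O(m)}$. Hadamard's inequality bounds their minors, and gives $h_S(m)=O(m^2)$. Consequently
\begin{equation}\label{arch}
\nu(A(i,m))=O(m^2)\qquad(k_0\le i\le m-k_0).
\end{equation}

From now on $(x,\lambda)$ denotes the variable in $\cX^2$ which specializes to $(i,m)$. A \emph{box} is a product of two small discs, on which we identify $x$ and $\lambda$ with their $\Z_p$-components.

\begin{lem}\label{local}
There is a finite set $Z\subset\cX$ such that each point $(x_0,\lambda_0)$ with $\lambda_0\notin Z$ lies in a box of one of the following two kinds. Either $\nu(A(x,\lambda))$ is bounded on the box, or there are an $E$-valued analytic function $\phi(\lambda)$ and an integer $l\ge1$ such that, on the box,
\[
\nu(A(x,\lambda))=\begin{cases}l\,v(x-\phi(\lambda))+O(1)&\text{if }x\ne\phi(\lambda),\\ O(1)&\text{if }x=\phi(\lambda).\end{cases}
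\]
\end{lem}

\begin{proof}
We work on one polydisc. Its Tate algebra is a factorial ring of dimension two, so finitely many elements without a common factor have finitely many common zeros. Let $g$ be the greatest common divisor of the non-zero minors of $A$ of maximal size, and let $g_1,\dots,g_s$ be its distinct prime factors. For each $a$ choose a minor $\mu_a$ not divisible by $g_a$ and of largest possible size; the empty minor is $1$. We put into $Z$ the $\lambda$-coordinates of the following points of the polydisc:
\begin{itemize}
\item the common zeros of the quotients by $g$ of the non-zero minors of maximal size;
\item the common zeros of $g_a$ and $g_b$, for $a\ne b$;
\item the common zeros of $g_a$ and $\mu_a$;
\item the common zeros of $g_a$ and $\partial g_a/\partial x$.
\end{itemize}
These sets are finite, except possibly the last one when $g_a$ divides $\partial g_a/\partial x$. In that case all $x$-derivatives of $g_a$ vanish at any zero $(x_1,\lambda_1)$. Then $\lambda-\lambda_1$ divides $g_a$, so only one value of $\lambda$ occurs. Hence $Z$ is finite.

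Let $\lambda_0\notin Z$. Near $(x_0,\lambda_0)$ we have $\nu(A)=v(g)+O(1)$ wherever $g\ne0$. If $g(x_0,\lambda_0)\ne0$ we are in the first case. Otherwise exactly one $g_a$ vanishes at the point. By the implicit function theorem it is locally $x-\phi(\lambda)$ times a unit. On its zero set the rank of $A$ is the size of $\mu_a$, and $\nu(A)\le v(\mu_a)=O(1)$.
\end{proof}

Fix $\varepsilon>0$. For each term in \eqref{terms} remove from $\cX$ small discs around finitely many points. For $A_0$ these are the zeros of a non-zero minor of maximal size, so that $\nu(A_0)$ is bounded on what remains. For $A$ they are the points of $Z$, and we cover the remaining compact part of $\cX^2$ by finitely many boxes as in Lemma \ref{local}.

Call a box of the second kind \emph{straight} if $\phi$ is affine, and \emph{curved} otherwise. In a curved box, remove also small discs around the finitely many zeros of $\phi''$. After subdividing, the second divided differences $\phi[\lambda_1,\lambda_2,\lambda_3]$ have constant finite valuation on each curved box. Let $\Omega\subset\N$ be the set of integers lying in none of the removed discs. It is periodic, and we choose the discs so small that its density exceeds $1-\varepsilon$.

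Let $(i,m)$ be an integer point of a box of the second kind, with $k_0\le i\le m-k_0$ and $i\ne\phi(m)$. We call $v(i-\phi(m))$ its \emph{depth}. By \eqref{arch}, depths are $O(m^2)$. Let $s(m)\ge0$ be the largest depth occurring in weight $m$, or $0$ if there is none.

\begin{lem}\label{sum}
There is a constant $C$ such that $h_S(m)\le C(m+s(m))$ for all large $m\in\Omega$.
\end{lem}

\begin{proof}
Consider a box of the second kind, and among its integer points of weight $m$ let $(i^*,m)$ maximize $v(i-\phi(m))$. This point contributes $O(1+s(m))$ to \eqref{terms}. For the other points $v(i-\phi(m))\le v(i-i^*)$, and
\[
\sum_{0\le i\le m,\ i\ne i^*}v(i-i^*)\le v(m!)\le m.
\]
All remaining contributions are $O(m)$.
\end{proof}

\subsection{Integer points near an analytic curve}

Call a point $(i,m)$ \emph{deep} if its depth exceeds $m$. A box has at most one deep point of each weight, since $p^m>m$. For three points $(i_a,m_a)$ in one box let $\Delta\in\Z$ be the determinant with rows $(1,m_a,i_a)$. If the three points are deep and have distinct weights $\geq M$, then
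\begin{equation}\label{three}
v\Bigl(\Delta-\phi[m_1,m_2,m_3]\prod_{a<b}(m_b-m_a)\Bigr)>M.
\end{equation}

\begin{lem}\label{curved}
A curved box has $O(M^{2/3})$ deep points with $M\le m<2M$.
\end{lem}

\begin{proof}
Suppose that three such points have weights congruent modulo $p^k$. The second term in \eqref{three} has valuation at least $3k-O(1)$ and at most $O(\log M)$. For large $M$ it follows that $\Delta\ne0$ and $v(\Delta)\ge3k-O(1)$. But the integer $\Delta$ has size $O(M^2)$. This is impossible once $p^k$ exceeds a suitable multiple of $M^{2/3}$. For the least such $k$, each residue class modulo $p^k$ contains at most two of the weights.
\end{proof}

Say that $M$ is \emph{crowded} for a straight box if the box has two deep points with $M\le m<2M$.

\begin{lem}\label{straight}
There is a constant $C_1$ with the following property. If $M$ is large and crowded for a straight box, then at most one deep point of the box with $M\le m\le2^{M/2}$ has depth greater than $C_1M^2$.
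\end{lem}

\begin{proof}
Let $(i_1,m_1)$ and $(i_2,m_2)$ be deep points with weights in $[M,2M)$. Let $\ell$ be the rational affine function with $\ell(m_a)=i_a$. Take a third deep point $(i,m)$ with $M\le m\le2^{M/2}$. Since $\phi$ is affine, \eqref{three} gives $v(\Delta)>M$. On the other hand $\Delta$ has size $O(M2^{M/2})$. So $\Delta=0$ and $i=\ell(m)$.

Thus the depth of every deep point in this range is $v(\xi(m))$, where $\xi=\ell-\phi$ is affine. For two different weights $m,m'$ in the range we have
\[
(m-m')\,\xi(m_1)=(m_1-m')\,\xi(m)-(m_1-m)\,\xi(m').
\]
Now $v(\xi(m_1))=O(M^2)$ by \eqref{arch}, and $v(m-m')\le M/2$. Hence one of $v(\xi(m))$ and $v(\xi(m'))$ is $O(M^2)$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{A}]
(i) By Lemma \ref{straight}, if $M$ is large and crowded for a box, then no $M'$ with $C_1M^2\le M'\le2^{M/2-1}$ is crowded for that box. Let $b$ be the total number of straight boxes, for all primes above $S$. For large $M_0$ put $M_a=M_0^{3^a}$, $0\le a\le b$. Each straight box has crowded values in at most one of the $b+1$ intervals $[\varepsilon M_a,M_a]$. So one of these intervals contains no value which is crowded for any box.

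For that $a$, Lemma \ref{curved} shows that only $O(M_a^{2/3})$ weights in $[\varepsilon M_a,M_a]$ carry a deep point. Every other $m\in\Omega$ in the interval has $h_S(m)\le2Cm$, by Lemma \ref{sum}. Letting $M_0\to\infty$, we find that this inequality holds on a set of upper density at least $1-2\varepsilon$. As $\varepsilon$ is arbitrary, (i) follows.

(ii) Let $\theta>0$. By Lemma \ref{sum}, a large $m\in\Omega$ with $h_S(m)>\theta m^2$ carries a deep point of depth greater than $\theta'm^2$, where $\theta'=\theta/2C$. Call such points very deep. The weights coming from curved boxes have density zero by Lemma \ref{curved}.

Fix a straight box. Let $\mathcal K$ be the set of $k$ such that the box has two very deep points with $2^k\le m<2^{k+1}$. Choose $k_1$ with $4^{k_1}\theta'\ge C_1$. If $k\in\mathcal K$ is large, Lemma \ref{straight} shows that $\mathcal K$ does not meet $[k+k_1,2^{k-1}-1]$. So $\mathcal K$ has density zero in $\N$. The weights of the very deep points of the box therefore have logarithmic density zero.

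It follows that $\{m:h_S(m)>\theta m^2\}$ has upper logarithmic density at most $\varepsilon$. This holds for every $\varepsilon$, so the set has logarithmic density zero. Letting $\theta$ tend to zero sufficiently slowly with $m$ gives the set $\mathcal M$.
\end{proof}

\begin{rem}\label{sharp}
Suppose that $\chi$ has $p$-power order, for some $\fp\mid p$ in $S$, and let $\mathbb F$ be the residue field of $\cO$. Then $\Gamma$ acts on $\Sym^m\mathbb F^2\otimes\chi$ through the upper triangular subgroup of $\SL_2(\fo/\fp)$. Write $q=\mathrm N\fp$ and let $\mathbf e_1,\mathbf e_2$ be the standard basis. The polynomials $\mathbf e_1^a(\mathbf e_2^q-\mathbf e_1^{q-1}\mathbf e_2)^b$ with $a\equiv b\bmod q-1$ are invariant. For even $m>0$ there are $\gg m$ of them in degree $m$, and they inject into the torsion of $H^1$ by the Bockstein map. So $h_S(m)\gg m$ for large even $m$.
\end{rem}

\section{The growth of the torsion away from $S$}\label{sLow}

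We now make the assumptions of Theorem \ref{B}. In view of Theorem \ref{A}(ii), that theorem follows from the next proposition. Its proof follows the method of \cite{MaM}, with the twist by $\chi$ added.

\begin{prop}\label{total}
The groups $H^j(\Gamma;\Lambda_\chi(m))$ are finite for $m>0$, and
\[
\log|H^2(\Gamma;\Lambda_\chi(m))|=[L:F]\,\varphi(N)\,\frac{\vol(\Gamma\backslash\mathbb H^3)}{2\pi}\,m^2+o(m^2).
\]
If $B=M_2(F)$, here $m$ is even.
\end{prop}

\begin{proof}
We use the following results on the absolute value $\tau$ of the Reidemeister torsion of an oriented hyperbolic 3-manifold $\mathcal Y$ of finite volume, with coefficients in $V(m)=\Sym^m\C^2$.
\begin{itemize}
\item If $\mathcal Y$ is closed, then $V(m)$ is acyclic for $m>0$, and $\log\tau\sim-\vol(\mathcal Y)m^2/4\pi$ (M\"uller \cite{Mu}).
\item Suppose that $\mathcal Y$ has cusps and that $m>0$ is even. For each boundary torus $\mathcal T$ fix a non-zero class $\theta_{\mathcal T}\in H_1(\mathcal T;\Z)$ and a non-zero vector $w_{\mathcal T}\in V(m)^{\pi_1\mathcal T}$. The classes $w_{\mathcal T}\otimes\theta_{\mathcal T}$ and $w_{\mathcal T}\otimes[\mathcal T]$ are bases of $H_1$ and $H_2$, and the other homology groups vanish. For these bases the same asymptotic formula holds (Menal-Ferrer and Porti \cite[main theorem and section 4]{MP}).
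\end{itemize}

By strong approximation $\chi|_\Gamma$ has order $N$. For $d\mid N$ let $\Gamma_d$ be the kernel of $\chi^{N/d}$ in $\Gamma$, which has index $d$. Let $\sigma$ be a complex representation of $\Gamma/\Gamma_N$, and decompose the homology of $\Gamma_N\backslash\mathbb H^3$ under this group. In the closed case $\sigma\otimes V(m)$ is acyclic. In the cusped case the cycles above identify both $H_1$ and $H_2$ of $\sigma\otimes V(m)$ with $\bigoplus_{\mathcal T}\sigma^{\pi_1\mathcal T}$, summed over the boundary tori of $\Gamma\backslash\mathbb H^3$.

Let $\tau(\sigma)$ be the torsion of $\sigma\otimes V(m)$, computed with the same basis of this space in both degrees. It does not depend on that basis, and it is multiplicative in direct sums. For $\sigma=\C[\Gamma/\Gamma_d]$ it is the torsion of $\Gamma_d\backslash\mathbb H^3$, with the preimages of the $\theta_{\mathcal T}$ as chosen cycles. In the representation ring,
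\[
\sigma_\chi:=\Z[\chi]\otimes\C=\sum_{d\mid N}\mu(N/d)\,\C[\Gamma/\Gamma_d],
\]
where $\mu$ is the M\"obius function. Hence $\log\tau(\sigma_\chi)\sim-\varphi(N)\vol(\Gamma\backslash\mathbb H^3)m^2/4\pi$.

By the assumption on the cusps, $\sigma_\chi\otimes V(m)$ is acyclic. The module $\Lambda_\chi(m)\otimes_\Z\C$ is the sum of $[L:F]$ copies of it and $[L:F]$ copies of its complex conjugate. So the integral cohomology is finite. The formula for the torsion of an integral complex \cite[section 2]{MaM} gives
\[
\sum_j(-1)^j\log|H^j(\Gamma;\Lambda_\chi(m))|=-2[L:F]\log\tau(\sigma_\chi).
\]

It remains to show that $H^1$ and $H^3$ have order $e^{O(m\log m)}$. The first is the group of invariants of $\Lambda_\chi(m)\otimes\Q/\Z$. The second is the group of coinvariants of $\Lambda_\chi(m)$ in the closed case, and zero otherwise. It suffices to bound these invariants and coinvariants for $\Gamma_N$ acting on $\Lambda(m)$, one prime $\mathfrak L$ of $L$ at a time. Let $\mathfrak L$ lie over the prime $\mathfrak l$ of $F$ and the rational prime $\ell$.

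For almost all $\mathfrak L$ the closure of $\Gamma_N$ is $\SL_2(\cO_{F,\mathfrak l})$, acting in the standard way. The operator $\mat1101-1$ is strictly triangular, with $1,\dots,m$ next to the diagonal. The operator $\mat1011-1$ sends $\mathbf e_1\mathbf e_2^{m-1}$ to $\mathbf e_2^m$, and $\mathbf e_1^m$ to a primitive vector. As in \cite[section 7]{PR}, both groups therefore have order at most $|R_{\mathfrak L}/m!R_{\mathfrak L}|$. The product of these bounds is $e^{O(m\log m)}$.

For each of the remaining $\mathfrak L$, the closure contains elements $\exp Z_a$, $a=1,2,3$, where the $Z_a\in\ell^2M_2(R_{\mathfrak L})$ form a basis of $\mathfrak{sl}_2(L_{\mathfrak L})$. On $\Sym^mR_{\mathfrak L}^2$ the operator $\exp Z_a-1$ is $Z_a$ times an automorphism commuting with it. So both groups are killed by a fixed multiple of the Casimir operator, hence by a fixed multiple of $m(m+2)$. They have $O(m)$ generators, which gives the bound.
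\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Let $S$ be the set of primes of $F$ dividing $a$. At each $\fp\in S$ choose a character of conductor $\fp^5$ and take the corresponding wild pair $(K_\fp,\chi_\fp)$. Choose an odd prime $\ell\nmid a$ which splits in $F$, a prime $\mathfrak l\mid\ell$, and a matrix $Z_0\in\mathfrak{sl}_2(\mathbb F_\ell)$ with no eigenvector over $\mathbb F_\ell$. Put
\[
K_{\mathfrak l}=\{g\in\SL_2(\Z_\ell):g\equiv1\bmod\ell\},\qquad\chi_{\mathfrak l}(1+\ell Z)=e^{2\pi\sqrt{-1}\operatorname{tr}(Z_0Z)/\ell}.
\]
At all other primes take the full level group and the trivial character. The group $K_{\mathfrak l}$ is torsion-free, and hence so is $\Gamma$.

By the choice of $Z_0$ we have $\operatorname{tr}(Z_0Z)\ne0$ for every non-zero nilpotent $Z$ over $\mathbb F_\ell$. So $\chi_{\mathfrak l}$ is non-trivial on the intersection of $K_{\mathfrak l}$ with the unipotent radical of any Borel subgroup. By strong approximation for the additive group, $\chi$ is non-trivial on the stabilizer of each cusp. Theorem \ref{B} therefore applies.

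Choose $\mathfrak a_0$ with $\Gamma(\mathfrak a_0)\subset\Gamma\cap\ker\chi$. For $\mathfrak a_0\mid\mathfrak a$ the kernel of the restriction map
\[
H^2(\Gamma;\Lambda_\chi(m))\longrightarrow H^2(\Gamma(\mathfrak a);\Lambda(m))_{tors}^{\oplus\varphi(N)}
\]
is killed by $[\Gamma:\Gamma(\mathfrak a)]$ and has $O(m)$ generators, so its order is $e^{O(m)}$. Inverting $a$ gives the corollary.
\end{proof}

\end{document}
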